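\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Largest rays and canonical covers of sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thomsen's theorem that a subset construction turns a weakly canonical right-resolving cover of a sofic shift into a strongly canonical one. The proof rests on the fact that every fibre of the new cover has a largest element. The same argument yields a short proof of Krieger's theorem on the future cover, uniqueness included.
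\end{abstract}

\maketitle

\section{Introduction}

A sofic shift $Y$ is usually studied through a cover, most often the map $L_G : X_G \to Y$ which reads the labels along the bi-infinite paths of a finite labeled graph $G$. Such a cover gives conjugacy invariants of $Y$ provided that conjugacies lift to it. Following Thomsen, \cite{Th1}, we call a rule that assigns covers to sofic shifts \emph{weakly canonical} if for every conjugacy $\psi : Y \to Z$ there is a conjugacy $\phi$ between the assigned covers making
\begin{equation*}
\xymatrix{
X_G \ar[r]^-{\phi} \ar[d]_-{L_G} & X_H \ar[d]^-{L_H} \\
Y \ar[r]_-{\psi} & Z }
\end{equation*}
commute, and \emph{strongly canonical} if there is exactly one such $\phi$.

Krieger proved in \cite{Kr1} and \cite{Kr2} that the future cover is strongly canonical. Nasu, \cite{N}, obtained the existence of the lift by factoring conjugacies into bipartite codes, and Boyle, Kitchens and Marcus, \cite{BKM}, treated the minimal right-resolving cover of an irreducible sofic shift. In \cite{Th1} Thomsen reproved all of Krieger's theorem by recoding right-closing maps and studying what he calls regular rays. The main new result of that paper, Theorem 4.6, associates to a right-resolving presentation $G$ a graph $G'$ of subsets which is strongly canonical whenever $G$ is weakly canonical. Its proof passes through the space of compact subsets of $X_G$. The hard part is uniqueness, which is derived from an approximation lemma for source components and a comparison of multiplicities of components.

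Here both theorems are deduced from one observation. The vertices of $G'$ and of the future cover are sets, so paths with the same label can be compared by inclusion, and each fibre has a largest element. A label-preserving code $\lambda$ of the cover into itself can only move these largest elements down. The inequality $\lambda(x) \leq x$ then spreads along paths and, by continuity, to the whole cover. If $\lambda$ is invertible the same holds for $\lambda^{-1}$, so $\lambda$ is the identity. This settles uniqueness, and it reduces existence to writing down a block map. Thomsen's theorem is Theorem \ref{main} below. Its proof uses Section \ref{ordered} but not Krieger's theorem, and it involves no analysis of components and no counting.

Several ingredients are borrowed. The graph $G'$, the section $\beta_G$ and the idea of applying $\phi$ to subsets of a fibre are from \cite{Th1}. The description of arrows as sets of arrows, and the resulting local formula for the lift, are in Section 4 of the sequel \cite{Th2}. The proof in \cite{Th1} also uses the maximality of $\beta_G(y)$, and it ends by propagating an \emph{equality} along backward asymptotic paths. The simplification comes from propagating the \emph{inequality} instead, since the work in \cite{Th1} lies in reaching the equality. For the future cover, the section $\alpha_Y$ and the plan of working directly with block maps go back to \cite{Kr1}. We quote Krieger's uniqueness theorem from the account in \cite{Th1} and have not compared our argument with the one in \cite{Kr2}.

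\section{Ordered presentations and Krieger's theorem}

\subsection{Notation and conventions}

Our terminology is that of \cite{LM}. The shift is denoted by $\sigma$. We use one outside fact: the continuous shift-commuting maps between subshifts are exactly the sliding block codes, Theorem 6.2.9 in \cite{LM}. In particular a conjugacy and its inverse are both sliding block codes. We say that a code $f$ has \emph{radius} $r$ if $f(x)_0$ is determined by $x_{[-r,r]}$. Two sequences are \emph{backward asymptotic} if they agree in all sufficiently negative coordinates. Sliding block codes preserve this relation.

A graph $G$ is finite and directed, with vertex set $V_G$ and arrow set $E_G$. An arrow $e$ runs from $s(e)$ to $t(e)$. A bi-infinite path is called a \emph{ray}, and the rays form the edge shift $X_G$. A labeling $L_G$ of the arrows induces a code on $X_G$, also written $L_G$. The labeled graph $G$ is a \emph{presentation} of $Y$ if $L_G(X_G) = Y$ and every vertex lies on a ray. It is \emph{right-resolving} if an arrow is determined by its start vertex and its label.

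Let $P$ and $Q$ be presentations of $Y$ and $Z$. A \emph{lift} of a conjugacy $\psi : Y \to Z$ is a sliding block code $f : X_P \to X_Q$ with $L_Q \circ f = \psi \circ L_P$. A lift is not assumed to be invertible.

\subsection{Ordered presentations}\label{ordered}

Let $P$ be a right-resolving presentation of $Y$, with a partial order $\leq$ on $V_P$. For $x,x' \in X_P$ write $x \leq x'$ if $L_P(x) = L_P(x')$ and $s(x_i) \leq s(x'_i)$ for all $i \in \mathbb Z$. This is a partial order on $X_P$; it is antisymmetric because $P$ is right-resolving.

\begin{definition}\label{deford}
We call $P$ an \emph{ordered presentation} if
\begin{itemize}
\item[a)] $s(e) \leq s(e')$ implies $t(e) \leq t(e')$ for arrows $e,e'$ with the same label,
\item[b)] every fibre $L_P^{-1}(y)$, $y \in Y$, has a largest element $\tau_P(y)$, and
\item[c)] the rays that are backward asymptotic to an element of $\tau_P(Y)$ are dense in $X_P$.
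\end{itemize}
\end{definition}

\begin{lemma}\label{compare}
Let $P$ be an ordered presentation of $Y$, and let $\lambda,\mu : X_P \to X_P$ be lifts of $\id_Y$. If $\lambda(x) \leq \mu(x)$ for all $x \in \tau_P(Y)$, then $\lambda(x) \leq \mu(x)$ for all $x \in X_P$.
\end{lemma}
\begin{proof}
Let $x$ be backward asymptotic to $\tau_P(y)$. For all sufficiently negative $i$ the $i$-th coordinates of $\lambda(x)$ and $\mu(x)$ are those of $\lambda(\tau_P(y))$ and $\mu(\tau_P(y))$, so that
\begin{equation}\label{ineq}
s(\lambda(x)_i) \leq s(\mu(x)_i).
\end{equation}
Since $\lambda(x)$ and $\mu(x)$ have the same label, a) carries \eqref{ineq} from $i$ to $i+1$. Hence it holds for all $i$. For fixed $i$, \eqref{ineq} depends on only finitely many coordinates of $x$, so by c) it holds for every $x \in X_P$.
\end{proof}

\begin{prop}\label{key}
Let $P$ and $Q$ be ordered presentations of $Y$ and $Z$, and let $\psi : Y \to Z$ be a conjugacy. Suppose that $\psi$ and $\psi^{-1}$ have lifts $f : X_P \to X_Q$ and $g : X_Q \to X_P$ with
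$$
f \circ \tau_P = \tau_Q \circ \psi, \qquad g \circ \tau_Q = \tau_P \circ \psi^{-1}.
$$
Then $f$ is a conjugacy, and no other conjugacy $X_P \to X_Q$ lifts $\psi$.
\end{prop}
\begin{proof}
Let $\lambda : X_P \to X_P$ be any lift of $\id_Y$. By b), $\lambda(x) \leq x$ for $x \in \tau_P(Y)$, and so Lemma \ref{compare} gives
\begin{equation}\label{down}
\lambda(x) \leq x \quad \text{for all } x \in X_P.
\end{equation}

The lift $\lambda = g \circ f$ fixes $\tau_P(Y)$ pointwise, so for this $\lambda$ the lemma also gives $x \leq \lambda(x)$. Thus $g \circ f = \id$, and $f \circ g = \id$ by symmetry.

Now let $h : X_P \to X_Q$ be a conjugacy which lifts $\psi$, and take $\lambda = g \circ h$. Both $\lambda$ and $\lambda^{-1}$ satisfy \eqref{down}, whence $x = \lambda^{-1}(\lambda(x)) \leq \lambda(x) \leq x$ for all $x$. Therefore $\lambda = \id$ and $h = f$.
\end{proof}

\subsection{The future cover}

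Let $Y$ be a sofic shift. The \emph{future} of $y \in Y$ is the non-empty set
$$
F(y) := \left\{ u_{[0,\infty)} : \ u \in Y, \ u_i = y_i \text{ for all } i < 0 \right\}.
$$
In any presentation of $Y$, this set is determined by the set of end vertices of the left-infinite paths labeled $y_{(-\infty,0)}$. So there are only finitely many futures. They are the vertices of the \emph{future cover} $\mathbb K(Y)$, which has one arrow labeled $a$ from $F$ to $F'$ whenever $F' = \{ w : aw \in F\}$. This graph is right-resolving. For $y \in Y$ the vertices $F(\sigma^i(y))$, $i \in \mathbb Z$, are joined by a ray $\alpha_Y(y)$ with label $y$, indexed so that $s(\alpha_Y(y)_i) = F(\sigma^i(y))$. The map $\alpha_Y$ commutes with the shift.

\begin{lemma}\label{future}
Every finite path in $\mathbb K(Y)$ occurs in some $\alpha_Y(y)$; in particular $\alpha_Y(Y)$ is dense in $X_{\mathbb K(Y)}$. With its vertices ordered by inclusion, $\mathbb K(Y)$ is an ordered presentation of $Y$, and $\tau_{\mathbb K(Y)} = \alpha_Y$.
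\end{lemma}
\begin{proof}
Let $\gamma$ be a path with label $v$ from $F(y)$ to $F'$, and pick $w \in F'$. Then $vw \in F(y)$, so $y' := y_{(-\infty,0)}vw \in Y$. The ray $\alpha_Y(y')$ is at $F(y)$ at time $0$ and then reads $v$, so it contains $\gamma$. This proves the first assertion. Since $Y$ is closed, it follows that $\mathbb K(Y)$ presents $Y$.

Condition a) is clear from the definition of the arrows. Let $x$ be a ray with label $y$, and let $w \in s(x_i)$. For every $n < i$ the sequence $y_{[n,i)}w$ belongs to $s(x_n)$ and is therefore a right half of a point of $Y$. As $Y$ is closed, $y_{(-\infty,i)}w \in Y$, that is, $w \in F(\sigma^i(y))$. Thus $x \leq \alpha_Y(y)$. This gives b), and c) follows from the density of $\alpha_Y(Y)$.
\end{proof}

\begin{thm}[Krieger, \cite{Kr1}, \cite{Kr2}]\label{Krieger}
Every conjugacy $\psi : Y \to Z$ of sofic shifts lifts to exactly one conjugacy $\psi_{\mathbb K} : X_{\mathbb K(Y)} \to X_{\mathbb K(Z)}$. It satisfies $\psi_{\mathbb K} \circ \alpha_Y = \alpha_Z \circ \psi$.
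\end{thm}
\begin{proof}
Let $r \geq 1$ be a radius for both $\psi$ and $\psi^{-1}$. We claim that $\alpha_Y(y)_{[-3r,r]}$ determines $\alpha_Z(\psi(y))_0$. So let $y,y' \in Y$ satisfy
$$
F(\sigma^{-3r}(y)) = F(\sigma^{-3r}(y')) \quad \text{and} \quad y_{[-3r,r]} = y'_{[-3r,r]}.
$$
Then $\psi(y)$ and $\psi(y')$ agree on $[-2r,0]$. By symmetry in $y$ and $y'$, the claim follows once we show that $F(\psi(y)) \subseteq F(\psi(y'))$.

Let $w \in F(\psi(y))$ and write $\psi(y)_{(-\infty,0)}w = \psi(u)$ with $u \in Y$. Then $u$ agrees with $y$ on $(-\infty,-r)$. Hence $u_{[-3r,\infty)} \in F(\sigma^{-3r}(y)) = F(\sigma^{-3r}(y'))$, which means that
$$
u' := y'_{(-\infty,-3r)}\,u_{[-3r,\infty)} \in Y.
$$
This point agrees with $y'$ on $(-\infty,-r)$ and with $u$ on $[-3r,\infty)$. So $\psi(u')$ agrees with $\psi(y')$ on $(-\infty,-2r)$ and with $\psi(u)$ on $[-2r,\infty)$. On $[-2r,0)$ the points $\psi(u)$, $\psi(y)$ and $\psi(y')$ coincide. Thus $\psi(u') = \psi(y')_{(-\infty,0)}w$, and $w \in F(\psi(y'))$ as claimed.

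By Lemma \ref{future} the rule $\alpha_Y(y)_{[-3r,r]} \mapsto \alpha_Z(\psi(y))_0$ is defined on all paths of length $4r+1$ in $\mathbb K(Y)$. It gives a sliding block code $\psi_{\mathbb K}$ with $\psi_{\mathbb K} \circ \alpha_Y = \alpha_Z \circ \psi$. Since $\alpha_Y(Y)$ is dense, $\psi_{\mathbb K}$ maps into $X_{\mathbb K(Z)}$ and lifts $\psi$. The same construction applies to $\psi^{-1}$, and Proposition \ref{key} completes the proof.
\end{proof}

\section{Thomsen's addendum to Krieger's theorem}

\subsection{The subset construction}

Let $G$ be a right-resolving presentation of $Y$. The labeled graph $G''$ has the non-empty subsets of $V_G$ as vertices. A subset $F$ emits an arrow labeled $a$ if each of its elements emits an arrow labeled $a$ in $G$, and the new arrow ends at the set of terminal vertices of those arrows. Since $G$ is right-resolving, we may say this as follows: an arrow of $G''$ is a non-empty set $E \subseteq E_G$ of arrows with a common label, and it runs from the set $s(E)$ to the set $t(E)$. As in \cite{Th1} we discard the vertices and arrows of $G''$ that lie on no ray. Note that $G''$ is right-resolving.

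A non-empty set $K \subseteq L_G^{-1}(y)$ gives a ray $[K] \in X_{G''}$ with label $y$, namely
$$
[K]_i := \{ x_i : \ x \in K \}.
$$
In particular there is a shift-commuting map
$$
\beta_G : Y \to X_{G''}, \qquad \beta_G(y) := [L_G^{-1}(y)].
$$
In the other direction, for $\xi \in X_{G''}$ set
$$
N(\xi) := \left\{ x \in X_G : \ x_i \in \xi_i \text{ for all } i \in \mathbb Z \right\}.
$$
All elements of $N(\xi)$ have the same label as $\xi$, and $N(\beta_G(y)) = L_G^{-1}(y)$.

\begin{lemma}\label{extend}
Let $\xi \in X_{G''}$. Every path $e_m \cdots e_n$ in $G$ with $e_i \in \xi_i$ for $m \leq i \leq n$ equals $x_{[m,n]}$ for some $x \in N(\xi)$. In particular $N(\xi) \neq \emptyset$ and $[N(\xi)] = \xi$.
\end{lemma}
\begin{proof}
Since $t(\xi_i) = s(\xi_{i+1})$ for all $i$, the path can be prolonged in both directions, one arrow at a time.
\end{proof}

\begin{definition}\label{defprime}
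$G'$ is the labeled subgraph of $G''$ formed by the vertices that can be reached from a vertex on one of the rays $\beta_G(y)$, $y \in Y$, and by all arrows that these vertices emit.
\end{definition}

Definition 4.5 in \cite{Th1} starts instead from the strongly connected component in which $\beta_G(y)$ stays at all sufficiently negative times. The same vertices can be reached from that component as from the ray, so the two definitions agree.

Let $D_G$ be the set of rays in $G''$ that are backward asymptotic to an element of $\beta_G(Y)$.

\begin{lemma}\label{subsets}
$X_{G'}$ is the closure of $D_G$. With its vertices ordered by inclusion, $G'$ is an ordered presentation of $Y$, and $\tau_{G'} = \beta_G$.
\end{lemma}
\begin{proof}
Clearly $D_G \subseteq X_{G'}$. Let $\eta$ be a right-infinite path in $G''$ starting at a vertex of $G'$. By Definition \ref{defprime} we can extend $\eta$ to the left by a finite path and then by a left-infinite piece of some $\beta_G(y)$. The resulting ray is in $D_G$ however it is indexed, because $\beta_G$ commutes with the shift. So every vertex of $G'$ lies on a ray in $G'$. Taking $\eta = \xi_{[-n,\infty)}$ with $\xi \in X_{G'}$ and $n$ large, we also see that $D_G$ is dense in $X_{G'}$.

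If the arrows $E,E'$ have the same label and $s(E) \subseteq s(E')$, then $E \subseteq E'$ because $G$ is right-resolving, and so $t(E) \subseteq t(E')$. This is a). If $\xi \in X_{G'}$ has label $y$, Lemma \ref{extend} shows that $\emptyset \neq N(\xi) \subseteq L_G^{-1}(y)$. Hence $y \in Y$ and $\xi = [N(\xi)] \leq \beta_G(y)$. Thus $G'$ presents $Y$ and b) holds with $\tau_{G'} = \beta_G$. Condition c) is the density of $D_G$.
\end{proof}

\subsection{From weakly to strongly canonical covers}

\begin{thm}[Thomsen, Theorem 4.6 in \cite{Th1}]\label{main}
Let $G$ and $H$ be right-resolving presentations of sofic shifts $Y$ and $Z$, and let $\psi : Y \to Z$ be a conjugacy which lifts to a conjugacy $\phi : X_G \to X_H$. Then exactly one conjugacy $\phi' : X_{G'} \to X_{H'}$ makes the diagram
\begin{equation*}
\xymatrix{
X_{G'} \ar[r]^-{\phi'} \ar[d]_-{L_{G'}} & X_{H'} \ar[d]^-{L_{H'}} \\
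Y \ar[r]_-{\psi} & Z }
\end{equation*}
commute. It satisfies $\phi' \circ \beta_G = \beta_H \circ \psi$.
\end{thm}
\begin{proof}
Let $\xi \in X_{G'}$ have label $y$. Then $\phi(N(\xi))$ is a non-empty subset of $L_H^{-1}(\psi(y))$, so
$$
\phi'(\xi) := [\phi(N(\xi))]
$$
is a ray in $H''$ with label $\psi(y)$. The map $\phi'$ commutes with the shift. If $\phi(x)_0 = \Phi(x_{[-r,r]})$ for all $x \in X_G$, then Lemma \ref{extend} gives
$$
\phi'(\xi)_0 = \left\{ \Phi(e_{-r} \cdots e_r) : \ e_{-r} \cdots e_r \text{ a path in } G \text{ with } e_i \in \xi_i \text{ for } |i| \leq r \right\}.
$$
So $\phi' : X_{G'} \to X_{H''}$ is a sliding block code.

Since $\phi$ maps $L_G^{-1}(y)$ onto $L_H^{-1}(\psi(y))$, we have $\phi' \circ \beta_G = \beta_H \circ \psi$. Consequently $\phi'(D_G) \subseteq D_H$, and taking closures gives $\phi'(X_{G'}) \subseteq X_{H'}$ by Lemma \ref{subsets}. Thus $\phi'$ is a lift of $\psi$ with $\phi' \circ \tau_{G'} = \tau_{H'} \circ \psi$. In the same way $\phi^{-1}$ gives the corresponding lift of $\psi^{-1}$, and Proposition \ref{key} applies.
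\end{proof}

Applying Theorem \ref{main} to the conjugacy $\psi_{\mathbb K}$ from Theorem \ref{Krieger}, we recover Theorem 4.7 of \cite{Th1}.

\begin{corollary}
Every conjugacy $Y \to Z$ of sofic shifts lifts to exactly one conjugacy $X_{\mathbb K(Y)'} \to X_{\mathbb K(Z)'}$.
\end{corollary}

A conjugacy of irreducible sofic shifts also lifts to a conjugacy of their minimal right-resolving covers, by Corollary 2.16 in \cite{Kr1}. Applied to that lift, Theorem \ref{main} gives Theorem 4.8 of \cite{Th1}.

\begin{example}
The even shift $Y$ shows that condition c) in Definition \ref{deford} cannot be dropped. Its future cover has three vertices $a$, $b$ and $c = a \cup b$, and the arrows
$$
a \overset{0}{\to} b, \qquad b \overset{0}{\to} a, \qquad c \overset{0}{\to} c, \qquad a \overset{1}{\to} a, \qquad c \overset{1}{\to} a.
$$
The graph $\mathbb K(Y)''$ satisfies a) and b), by the proof of Lemma \ref{subsets}. But each of its vertices $\{a,b\}$ and $\{a,b,c\}$ carries a loop labeled $0$ and meets no other arrow. Interchanging the two loops gives a non-trivial automorphism which lifts $\id_Y$. The loop at $\{a,b,c\}$ is the largest ray over $0^\infty$. The loop at $\{a,b\}$ cannot be reached from any largest ray, so it violates c), and it is removed in the passage to $\mathbb K(Y)'$.
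\end{example}

\end{document}
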